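\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Spectral phase transitions for periodically modulated Jacobi
operators in any dimension: all critical couplings by uniform deformation}
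\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For Jacobi operators on $\Z^d$ whose entries are a periodic modulation of
a smooth weight of sublinear power growth, we find the essential spectrum,
prove that there is no singular continuous spectrum, and show that the
nonzero eigenvalues are locally finite. The modulation is arbitrary, so
every critical coupling is covered, however degenerate. The proof rests on
a deformation of the quasi-momentum which is uniform down to a singular
Fermi surface. The same method gives a one-sided limiting absorption
principle at every threshold of a periodic lattice operator perturbed by a
slowly decaying potential of one sign.
\end{abstract}

\noindent{\small Mathematics Subject Classification: 47B36, 47A10, 39A12, 32B20.\\
Keywords: Jacobi operators; Spectral phase transition; Thresholds;
Lipschitz selection.}

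\section{Introduction}

Let $A$ be a self-adjoint difference operator with constant matrix
coefficients in the Hilbert space $l_2(\Z^d,\mathbb C^N)$,
\begin{equation}\label{eq:A}
(Au)(x)=\sum_hA_hu(x+h),\qquad A_{-h}=A_h^*,
\end{equation}
the sum being finite. Every self-adjoint periodic operator of finite range
on a $\Z^d$-periodic graph with a finite cell has this form. Its spectrum
$\sigma(A)$ consists of the eigenvalues of the matrices
$A(\xi)=\sum_hA_he^{ih\cdot\xi}$ and is a finite union of closed
intervals, some of which may be points. We study the unbounded operator
\begin{equation}\label{eq:J}
J=w^{1/2}Aw^{1/2}+B,
\end{equation}
where $w$ is a growing weight, for instance $w(x)=(1+|x|^2)^{\alpha/2}$
with $0<\alpha<1$, and $B$ has smooth decaying coefficients. The precise
hypotheses are \eqref{eq:w} and \eqref{eq:B}. They put no condition on $A$.

For $d=1$ this class contains the Jacobi matrices with periodically
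modulated entries. Janas and Naboko \cite{JN} found that such a matrix has
absolutely continuous spectrum filling $\R$ when $0$ is inside a band of
$A$, and discrete spectrum when $0$ is in a gap. They posed the problem of
the critical case, where $0$ is a band edge and the spectral phase
transition takes place. Examples were treated in \cite{DN,Si}. Naboko,
Pchelintseva and Silva \cite{NPS} obtained asymptotics of the generalized
eigenvectors, uniform in the spectral parameter, for a family of period two
with $\alpha\in(1/3,1/2)$, and deduced that the positive spectrum is
discrete on a transition boundary. The scalar one-dimensional theory has
since been carried to arbitrary periods, under weak regularity assumptions,
by \'Swiderski and Trojan \cite{ST1,ST2}; see also \cite{NS,Y2}.

These works depend on the three-term recurrence, which is not available for
$d\ge2$. Moreover, the critical case is then no longer a matter of one
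double root. The Fermi surface $\{\det A(\xi)=0\}$ may have any
singularity of a real algebraic set, and bands may cross, touch to high
order, or be flat. We show that the spectral picture does not depend on any
of this. For every $d$ and every $A$,
\begin{equation}\label{eq:cone}
\sigma_{ess}(J)=\{\lambda\in\R:\ t\lambda\in\sigma(A)
\text{ for all small }t>0\},\qquad \sigma_{sc}(J)=\emptyset .
\end{equation}
The first set is $\emptyset$, $\{0\}$, a closed half-line or $\R$, and in
the last two cases it coincides with $\sigma_{ac}(J)$. The eigenvalues can
accumulate only at $0$ and $\pm\infty$. Away from them and from $0$, the
spectral densities are infinitely differentiable. This is
Theorem~\ref{thm:main}, our main result.

The equation $Ju=\lambda u$ with $B=0$ is the zero energy equation for
$A-\lambda/w$. Thus the critical case is a threshold problem for a periodic
operator with a long-range potential. The Mourre theory of G\'erard and
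Nier \cite{GN} applies to all analytically fibered operators, but it
excludes the thresholds. At a threshold, slowly decaying potentials have
been treated for the Laplacian by Yafaev \cite{Y1}, Nakamura \cite{Na}, and
Fournais and Skibsted \cite{FoS} (see also \cite{IT}), and for Dirac
systems in \cite{BG}. Van Hove and Weyl points of unperturbed periodic
operators are studied in \cite{BFS}. These arguments use the particular
form of the dispersion relation near the threshold. In
Theorem~\ref{thm:thresholds} we consider $A-1/w$ at an arbitrary energy
$E_0$. We prove that eigenvalues do not accumulate at $E_0$ from the right
and that, unless $E_0$ is an eigenvalue, the boundary values of the
resolvent are smooth up to $E_0$ from that side.

The method consists of the following steps.
\begin{enumerate}
\item \textbf{Velocities on finite sets}. By resolution of singularities we
assign velocities to any finite set of quasi-momenta, so that each relevant
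small quantity $a$ changes at the rate $-a\log|a|+O(|a|)$. The use of
resolution to construct virial vector fields comes from Palamodov's work on
unstable equilibria \cite{Pa}; see also \cite{Bu}.
\item \textbf{A global vector field}. We pass from finite sets to the whole
torus by the finiteness principle of Fefferman and Shvartsman \cite{FeS},
from whom we also borrow the use of Helly's theorem and of Whitney
patching. That principle loses a constant factor, which we cannot afford. A
patching argument turns the loss into a bounded additive error.
\item \textbf{Deformation curves}. The field is too rough for repeated
commutators. We therefore apply step 2 in a space of jets, and replace the
flow by polynomial curves found from a fixed point equation.
\item \textbf{Uniform resolvent estimates}. We move a short imaginary time
along these curves. This is a variant of the method of Mourre \cite{Mo} and
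of Jensen, Mourre and Perry \cite{JMP} which needs no group of
deformations. As in \cite{FoS}, we estimate products of resolvents with
growing weights between them.
\item \textbf{Spectral analysis}. The estimates give uniform decay of
eigenvectors, which rules out accumulation of eigenvalues as in \cite{NPS}.
They also give the boundary values of the resolvent.
\end{enumerate}

Section~\ref{sec:prelim} contains the hypotheses and the results that we
quote. Section~\ref{sec:formal} explains the idea at the classical level.
Steps 1--3 are taken in Section~\ref{sec:field}, step 4 in
Section~\ref{sec:resolvent}, and step 5 in Sections~\ref{sec:spectrum} and
\ref{sec:thresholds}. The symbol calculations are collected in the
Appendix.

\section{Preliminaries}\label{sec:prelim}

Put $\jx=(1+|x|^2)^{1/2}$. We assume that $w\in C^\infty(\R^d)$ is positive
and that
\begin{equation}\label{eq:w}
\lim_{|x|\to\infty}w(x)=\infty,\qquad
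|\partial^\kappa w|\le C_\kappa w\jx^{-|\kappa|},\qquad
\limsup_{|x|\to\infty}\frac{|x|\,|\nabla w(x)|}{w(x)}<1 .
\end{equation}
The weight need not be radial, and it may grow as slowly as a logarithm.
The operator $B$ is symmetric and is given by a finite sum
\begin{equation}\label{eq:B}
(Bu)(x)=\sum_hB_h(x)u(x+h),\qquad
\|\partial^\kappa B_h(x)\|\le C_\kappa\jx^{-\delta-|\kappa|},
\end{equation}
with $B_h$ smooth on $\R^d$ and $\delta>0$. Fix $\theta<1$ larger than the
upper limit in \eqref{eq:w}, so that $w\le C\jx^\theta$. Decreasing
$\delta$, we may suppose that $2\delta\le1-\theta$. Replacing $(w,A)$ by
$(cw,A/c)$, we may suppose that $w\ge2$.

\begin{notation}
\begin{enumerate}
\item $\T^n=\R^n/2\pi\Z^n$, and $\B$ is the closed unit ball of $\R^n$. For
$0<s\le1$ we write $L=\log(1/s)$.
\item $\cH_a$ is the space with norm $\|\jx^au\|$, where $\|\cdot\|$ is the
$l_2$ norm. The inner product $(\cdot,\cdot)$ is linear in its first
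argument. An operator has \emph{order} $\mu$ if it maps $\cH_a$ boundedly
to $\cH_{a-\mu}$ for every real $a$.
\item $S^\mu$ is the class of smooth matrix functions on $\R^d\times\T^d$
with
\[
\|\partial_x^\kappa\partial_\xi^\nu a(x,\xi)\|
\le C_{\kappa\nu}\jx^{\mu-|\kappa|+\theta|\nu|},
\]
and $S^{0+}=\bigcap_{\mu>0}S^\mu$. For $a=\sum_ha_h(x)e^{ih\cdot\xi}$ we
set $(\Op(a)u)(x)=\sum_ha_h(x)u(x+h)$. By $\mathfrak A$ we denote the class
of sums of an element of $\Op S^0$ and an operator of order $-\delta$.
\item Our objects will depend on an energy $E$, a spectral parameter $z$
and a large number $\Lambda$. \emph{Constants never depend on these
parameters.} A family is \emph{bounded} in one of the classes above if each
defining norm is bounded. It is \emph{tame} if each defining norm is
$O(\Lambda^C)$, where $C$ may depend on the norm.
\end{enumerate}
\end{notation}

Up to the Fourier transform, $S^\mu$ is H\"ormander's class
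$S^\mu_{1,\theta}$ on the torus. We use its standard calculus
\cite[Sec.\,18.1]{Ho}, \cite[Chap.\,4]{RT}. If $a\in S^\mu$ and
$b\in S^{\mu'}$, then $\Op(a)$ has order $\mu$,
$\Op(a)^*-\Op(a^*)\in\Op S^{\mu-1+\theta}$, and $\Op(a)\Op(b)=\Op(a\#b)$,
where
\begin{equation}\label{eq:comp}
a\#b=\sum_ha_h(x)e^{ih\cdot\xi}b(x+h,\xi)\equiv
\sum_{|\kappa|<l}\frac{(-i)^{|\kappa|}}{\kappa!}
\partial_\xi^\kappa a\,\partial_x^\kappa b
\mod S^{\mu+\mu'-l(1-\theta)}.
\end{equation}
These operations are continuous in the seminorms. In particular,
$\mathfrak A$ is an algebra closed under adjoints. If $a\in S^{0+}$ and
$a\ge0$, then $(1+a)^{1/2}\in S^{0+}$, and the calculus gives the first of
the implications
\begin{equation}\label{eq:garding}
a\ge0\ \Rightarrow\ \re\Op(a)\ge-C,\qquad
\sup\|a\|\le c\ \Rightarrow\ \|\Op(a)\|\le C .
\end{equation}
The second follows from the first applied to $c^2-a^*a$. Both hold
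uniformly on bounded subsets of $S^{0+}$.

We embed $J$ in a family. For $0\le E\le1/2$ put
\[
V=1/w,\qquad s(x)=V(x)+E,\qquad J_E=s^{-1/2}As^{-1/2}+B,
\]
so that $J_0=J$. Uniformly in $E$ we have
\begin{equation}\label{eq:s}
|\partial^\kappa s|\le C_\kappa s\jx^{-|\kappa|},\qquad
s^{-1}\le C\jx^\theta,\qquad
|x|\,|\nabla s|\le\theta s\ \text{ for large }|x|.
\end{equation}
Hence
\begin{equation}\label{eq:JE}
(J_Eu)(x)=\sum_h\bigl(s(x)^{-1}A_h+B_h'(x)\bigr)u(x+h)
\end{equation}
with $B'_h$ bounded in $S^{-\delta}$. Also, the quotients
$(J_E-J_{E'})/(E-E')$ form a bounded family of order $2$. We shall use the
absorbing potential $\Pi(x)=e^{-|x|^2}$.

\begin{lemma}\label{lem:weights}
The operator $J_E$ is essentially self-adjoint on finitely supported
sequences. Let $D$ be $J_E-z$ or $J_E-i\Pi-z$, or let it run through a
bounded family in $\mathfrak A$. If $D$ is invertible and $\|D^{-1}\|\le K$
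with $K\ge1$, then the norm of $D^{-1}$ in $\cH_a$ is at most
$C_aK^{1+\lceil|a|/\delta\rceil}$.
\end{lemma}
\begin{proof}
If $\chi\in C_0^\infty$ equals $1$ near $0$, then
$\|[J_E,\chi(\eta x)]\|=O(\eta^{1-\theta})$. So the minimal and maximal
domains agree. Next let $a>0$ and $\chi=\jx^a\langle\eta x\rangle^{-a}$,
$0<\eta\le1$. The commutators $[D,\chi]$ form a bounded family of order
$a-\delta$, and
\[
\chi D^{-1}=D^{-1}\chi+D^{-1}[D,\chi]D^{-1}.
\]
Let $\eta\to0$ and argue by induction on $\lceil a/\delta\rceil$. For $a<0$
pass to adjoints.
\end{proof}

The two results below are the substantial facts that we take from the
literature. The first combines the uniformization theorem with the theorem
on normal crossings \cite[Thm.\,0.1 and Sec.\,4]{BM}.

\begin{proposition}\label{prop:BM}
Let $Y$ be a compact subanalytic subset of a real analytic manifold, and
let finitely many real analytic functions on that manifold be given. Then
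$Y$ is the image of a compact real analytic manifold under an analytic map
such that, in suitable local coordinates near any point, the pull-back of
each function is either identically zero or a monomial times a nonvanishing
analytic function.
\end{proposition}

\begin{proposition}[{\cite[Thm.\,1.1]{FeS}}]\label{prop:FS}
For every $n$ there is $\gamma_n\ge1$ with the following property. Let a
nonempty compact convex subset of $\R^n$ be assigned to each point of a
metric space. If a $1$-Lipschitz selection exists on every subset of at
most $2^n$ points, then a $\gamma_n$-Lipschitz selection exists on the
whole space.
\end{proposition}

\section{Formal analysis of the classical motion}\label{sec:formal}

This section is heuristic and is not used in the proofs. Let $N=1$ and
consider the Hamiltonian $w(x)A(\xi)$. For a vector field $F(\xi)$, the
equations $\dot x=w\nabla A$, $\dot\xi=-A\nabla w$ give, at an energy
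$\lambda\ne0$,
\begin{equation}\label{eq:virial}
\frac1\lambda\,\frac{d}{dt}\,(x\cdot F)
=\frac{F\cdot\nabla A}{A}-\frac{x\cdot(DF)\nabla w}{w}.
\end{equation}
For large $|x|$ the point $\xi$ is near the Fermi surface, since
$A(\xi)=\lambda s$ with $s=1/w$. Suppose that there
\begin{equation}\label{eq:wish}
F\cdot\nabla A=(L+O(1))A,\qquad\|DF\|\le L+O(1).
\end{equation}
Then \eqref{eq:virial} is at least $(1-\theta)L-C$, and no trajectory is
trapped far from the origin. To reach every $\theta<1$, the coefficient of
$L$ must be the same in both parts of \eqref{eq:wish}.

The rule $a\mapsto-a\log|a|$ obeys the Leibniz formula. So if we let
coordinates $u_j$ move with velocities $-u_j\log|u_j|$, every monomial
moves by the same rule. Resolution of singularities makes both $A$ and the
differences $\xi-\xi'$ into monomials, which explains why \eqref{eq:wish}
can be expected. For matrices we shall work with the bounded function
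\begin{equation}\label{eq:rho}
\rho(\xi,s)=\bigl(s^{-1}A(\xi)-i\bigr)^{-1},\qquad
s\,\partial_s\rho=\rho+i\rho^2,
\end{equation}
and the first part of \eqref{eq:wish} becomes
$F\cdot\nabla_\xi\rho+Ls\,\partial_s\rho=O(1)$.

\section{Uniform vector fields and deformation curves}\label{sec:field}

Let $\cP=\T^n\times(0,1]$, with points $p=(v,s)$ and the flat metric.
Consider finitely many sets $Z_j\subset\cP$ and vector-valued functions
$f_j$, real analytic near $Z_j$. We assume that
\begin{equation}\label{eq:hyp}
\text{the graph of $f_j|_{Z_j}$ is bounded and subanalytic},\qquad
|\nabla_{v,s}f_j|\le C/s\ \text{ on }Z_j .
\end{equation}
Here the graph is regarded as a subset of the product of $\T^n\times\R$ and
a Euclidean space.

Let $\Delta(p,p')\in(-\pi,\pi]^n$ represent $v-v'$, and put
$\Omega(y)=-y\log|y|$, $\Omega(0)=0$. A family of vectors $X_p\in\R^n$,
indexed by a subset of $\cP$, is called \emph{$c$-admissible} if
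\begin{gather}
|X_p|\le c,\qquad
|X_p\cdot\nabla_vf_j(p)+Ls\,\partial_sf_j(p)|\le c\quad
\text{whenever }p\in Z_j,\label{eq:adm1}\\
|X_p-X_{p'}-\Omega(\Delta(p,p'))|\le c\,|\Delta(p,p')|.\label{eq:adm2}
\end{gather}

\begin{lemma}\label{lem:finite}
For every $l$ there is $c$ such that each set of at most $l$ points of
$\cP$ carries a $c$-admissible family.
\end{lemma}
\begin{proof}
For points $p_a=(v_a,s_a)$, $1\le a\le l$, there are finitely many
possibilities for the set of pairs $(a,j)$ with $p_a\in Z_j$. Fix one such
set $\mathcal I$. Let $Y$ consist of all tuples $(p_a,y_{aj},\Delta_{ab})$
such that $p_a\in\cP$, the point $(p_a,y_{aj})$ lies in the graph of
$f_j|_{Z_j}$ for $(a,j)\in\mathcal I$, and $\Delta_{ab}\in[-\pi,\pi]^n$
represents $v_a-v_b$. Its closure is compact and subanalytic. Apply
Proposition~\ref{prop:BM} to $\overline Y$, the functions $s_a$, and the
components of the $\Delta_{ab}$.

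Cover the resulting manifold by finitely many compact pieces of the charts
given by the proposition. In such a chart consider the bounded vector field
$\mathcal D=-\sum_ru_r\log|u_r|\,\partial/\partial u_r$. If $a$ is zero or
a monomial times a nonvanishing function, then
$\mathcal Da=-a\log|a|+O(|a|)$. Since $t\log t$ is bounded on $(0,1]$, it
follows that
\[
\mathcal Ds_a=s_a\log(1/s_a)+O(s_a),\qquad
\mathcal D\Delta_{ab}=\Omega(\Delta_{ab})+O(|\Delta_{ab}|).
\]
Moreover, $\mathcal Dv_a$ and $\mathcal Dy_{aj}$ are bounded. Given a point
of $Y$, choose a preimage and put $X_{p_a}=\mathcal Dv_a$ there. Near this
preimage the relations $\Delta_{ab}\equiv v_a-v_b$ and $y_{aj}=f_j(p_a)$
hold identically, by continuity. Applying $\mathcal D$ to them and using
$|s\,\partial_sf_j|\le C$, we obtain \eqref{eq:adm2} and \eqref{eq:adm1}.
\end{proof}

For $y\in\R^n$, let $|y|_p$ be the largest of $|y|$ and the numbers
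$|y\cdot\nabla_vf_j(p)|$ with $p\in Z_j$. Let $K(p)$ be the set of values
at $p$ of all $1$-Lipschitz maps $y:\cP\to\R^n$ such that
$|y(p')|_{p'}\le1$ for all $p'$. It is a compact convex symmetric set, and
\begin{equation}\label{eq:K}
c_0s\B\subset K(p)\subset\B,\qquad K(p)\subset K(p')+\dist(p,p')\B
\end{equation}
for some $c_0>0$. For the first inclusion use the maps
$(c_0s-\dist(p,\cdot))_+e$, $|e|\le1$, together with \eqref{eq:hyp}. The
others are immediate.

\begin{lemma}\label{lem:helly}
There are a constant $c$ and a map $X^*:\cP\to\R^n$ satisfying
\eqref{eq:adm1} and
\begin{equation}\label{eq:star}
X^*(p)-X^*(p')-\Omega(\Delta(p,p'))\in C\bigl(K(p')+|\Delta(p,p')|\B\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Put $l_0=2^n$ and $l_1=(n+1)l_0+1$. Take $c$ from Lemma~\ref{lem:finite}
for $(n+1)l_1+1$ points. Let $\Gamma_l(p)$ be the set of $y$ such that, for
each $Q\subset\cP$ with at most $l$ points, some $c$-admissible family on
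$Q\cup\{p\}$ has $X_p=y$. For a single $Q$ this condition defines a compact
convex set. When $l=l_1$, any $n+1$ of these sets meet. By Helly's theorem
we may therefore choose $X^*(p)\in\Gamma_{l_1}(p)$.

Fix $p,p'$. For each $Q$ with at most $l_0$ points, consider the values
$X_{p'}$ of the $c$-admissible families on $Q\cup\{p,p'\}$ with
$X_p=X^*(p)$. Any $n+1$ of these compact convex sets meet, by the choice of
$l_1$. So they have a common point $y$. It lies in $\Gamma_{l_0}(p')$, and
the pair $X^*(p),y$ satisfies \eqref{eq:adm2}.

Now $X^*(p')$ also lies in $\Gamma_{l_0}(p')$. The difference of two
$c$-admissible families is $2c$-Lipschitz and is bounded by $2c$ in the
norms $|\cdot|_{p''}$. Apply Proposition~\ref{prop:FS} to the single point
$(y-X^*(p'))/2c$ at $p'$ and to the unit balls of these norms at all other
points. We get $y-X^*(p')\in2c\gamma_nK(p')$, and \eqref{eq:star} follows.
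\end{proof}

\begin{proposition}\label{prop:field}
Under \eqref{eq:hyp} there is a smooth map $X:\cP\to\R^n$ such that
\begin{gather}
|X\cdot\nabla_vf_j+Ls\,\partial_sf_j|\le C\quad\text{on }Z_j,\label{eq:X1}\\
|X|+|\partial_sX|\le C,\qquad\|D_vX\|\le L+C,\qquad
|\partial_{v,s}^\kappa X|\le C_\kappa s^{1-|\kappa|}\quad(|\kappa|\ge2).
\label{eq:X2}
\end{gather}
\end{proposition}
\begin{proof}
By John's theorem there are positive matrices $M(p)$ with
$M\B\subset K\subset\sqrt n\,M\B$. Let $m_1\ge\dots\ge m_n$ be the
eigenvalues of $M$, and put $M_j=\max(M,m_j)$ in the sense of the
functional calculus. Thus $M_1=m_1I$ and $M_n=M$. We construct smooth maps
$X^j$, $j=1,\dots,n$, with
\begin{equation}\label{eq:ind}
\begin{gathered}
X^j-X^*\in CM_j\B,\qquad\|D_vX^j+\log M_j\|+|\partial_sX^j|\le C,\\
|\partial^\kappa X^j|\le C_\kappa m_j^{1-|\kappa|}\quad(|\kappa|\ge2).
\end{gathered}
\end{equation}
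Then $X=X^n$ has the required properties, because $|X-X^*|_p\le C$ and
$c_0s/\sqrt n\le m_n\le m_1\le1$.

Let $0\le j<n$. Suppose that $X^j$ has been found, or put $X^0=0$ if $j=0$.
Denote by $h_p$ the support function of $K(p)$. By \eqref{eq:K}, the
functions
\[
r_i(p)=\max_{\dim\mathcal V=i}\ \min_{e\in\mathcal V,\ |e|=1}h_p(e)
\]
are $1$-Lipschitz, and $m_i\le r_i\le\min(1,\sqrt n\,m_i)$. Take a Whitney
covering of $\cP$ by balls $W_\nu$ with centres $p_\nu$, radii
$r_{j+1}(p_\nu)/2$ and bounded overlap. Take a subordinate partition of
unity with $|\partial^\kappa\chi_\nu|\le C_\kappa m_{j+1}(p_\nu)^{-|\kappa|}$.

Note that $|M_i(p)e|\asymp h_p(e)+m_i(p)|e|$. Hence for $p\in W_\nu$ and
$i\le j+1$,
\begin{equation}\label{eq:compare}
m_i(p)\asymp m_i(p_\nu),\qquad
C^{-1}M_i(p_\nu)^2\le M_i(p)^2\le CM_i(p_\nu)^2 .
\end{equation}
So the ellipsoids $M_i\B$ at $p$ and at $p_\nu$ are comparable. Since the
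logarithm is operator monotone, we also have
$\|\log M_i(p)-\log M_i(p_\nu)\|\le C$.

Write $m=m_{j+1}(p_\nu)$. Let $P_\nu$ be the orthogonal projection onto the
span of the first $j$ eigenvectors of $M(p_\nu)$, and $P_\nu^\perp=I-P_\nu$.
The matrix $M_{j+1}(p_\nu)$ equals $M_j(p_\nu)$ on the range of $P_\nu$,
and equals $m$ on its complement. On $W_\nu$ define
\[
\ell_\nu(p)=X^*(p_\nu)-\Delta(p,p_\nu)\log m,\qquad
X_\nu=P_\nu X^j+P_\nu^\perp\ell_\nu .
\]
We have $|\Omega(y)+y\log m|\le Cm$ for $|y|\le\sqrt n\,m$. Thus
\eqref{eq:star} gives $\ell_\nu-X^*\in CM_{j+1}(p_\nu)\B$. Together with
\eqref{eq:compare}, this shows that $X_\nu$ satisfies \eqref{eq:ind} on
$W_\nu$ with $j+1$ in place of $j$. It also shows that
\[
X_\nu=X^*+P_\nu y+O(m),\qquad\text{where }y=X^j-X^*.
\]

We claim that $X_\nu-X_\mu=O(m)$ on $W_\nu\cap W_\mu$. For $j=0$ this is
clear. For $j\ge1$ write
\[
(P_\nu-P_\mu)y=P_\nu P_\mu^\perp y-P_\nu^\perp P_\mu y .
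\]
Since $P_\mu y\in CM_{j+1}(p_\mu)\B\subset C'M_{j+1}(p_\nu)\B$, the second
term is $O(m)$. For the first, we have $|P_\mu^\perp y|\le Cm_j$. The
inclusions
\[
m_j(p_\nu)P_\nu\B\subset M_{j+1}(p_\nu)\B\subset CM_{j+1}(p_\mu)\B
\]
give $\|P_\nu P_\mu^\perp\|=\|P_\mu^\perp P_\nu\|\le Cm/m_j$. The claim
follows.

Combining the claim with \eqref{eq:ind} for $X_\nu$ and $X_\mu$, we get
$|\partial^\kappa(X_\nu-X_\mu)|\le C_\kappa m^{1-|\kappa|}$ for all
$\kappa$. Put $X^{j+1}=\sum_\nu\chi_\nu X_\nu$. On $W_\mu$ it equals
$X_\mu+\sum_\nu\chi_\nu(X_\nu-X_\mu)$, so it satisfies \eqref{eq:ind} with
$j+1$ in place of $j$.
\end{proof}

We now return to the function $\rho$ of \eqref{eq:rho}.

\begin{proposition}\label{prop:curves}
Fix $k\ge1$. For all large $\Lambda$ there are smooth maps
$F_j:\T^d\times[e^{-\Lambda},1]\to\R^d$, $1\le j\le k$, with the following
properties. Put
\[
\Phi=\xi+\sum_{j=1}^k\tau^jF_j(\xi,s),\qquad
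\rho(\Phi,s)=\sum_{j=0}^k\tau^j\rho_j(\xi,s)\mod\tau^{k+1}.
\]
Then $F_1$ satisfies \eqref{eq:X2} with $\xi$ in place of $v$, and
\begin{gather}
\|\rho_1+L(\rho_0+i\rho_0^2)\|\le C,\label{eq:first}\\
|F_j|+\|\rho_j\|\le\Lambda^{2j},\qquad
|\partial^\kappa F_j|\le C_\kappa\Lambda^{2j}s^{1-|\kappa|}
\quad(j\ge1,\ |\kappa|\ge1).\label{eq:higher}
\end{gather}
\end{proposition}
\begin{proof}
Let $n=d(k+1)$ and $v=(v_0,v')$, where $v_0\in\T^d$ and
$v'=(v_1,\dots,v_k)$. For $i\ge1$ we regard $v_i$ as a point of
$(-\pi,\pi)^d\subset\T^d$. Put
\[
\gamma_v(t)=\sum_{i=0}^k\frac{v_it^i}{i!},\qquad
\phi_j(v,s)=\frac{d^j}{dt^j}\rho(\gamma_v(t),s)\Big|_{t=0}.
\]
The function $\phi_j$ depends only on $v_0,\dots,v_j,s$, and the chain rule
gives
\begin{equation}\label{eq:chain}
\phi_{j+1}=\sum_{i\le j}v_{i+1}\cdot\nabla_{v_i}\phi_j,\qquad j<k .
\end{equation}
For $0\le j\le k$ let $f_j=(\phi_0,\dots,\phi_j)$. Let $Z_j$ be the set
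where $|v_i|\le1$ for $1\le i\le k$ and $\|\phi_i\|\le1$ for $1\le i\le j$.
Note that $\|\phi_0\|\le1$ everywhere. The graph of $f_j|_{Z_j}$ is defined
by these semialgebraic inequalities, by $0<s\le1$, and by the analytic
equations
\[
\bigl(A(\gamma_v(t))-is\bigr)\sum_{l\le j}\phi_lt^l/l!=s\mod t^{j+1}.
\]
So it is bounded and semianalytic. The gradient bound in \eqref{eq:hyp}
follows by taking Taylor coefficients in
$\partial_v\rho=-s^{-1}\rho\,\partial_v[A(\gamma_v)]\,\rho$ and in
\eqref{eq:rho}. Let $X=(X_0,\dots,X_k)$ be the field given by
Proposition~\ref{prop:field}. It does not depend on $\Lambda$.

Put $\epsilon=\Lambda^{-2}$ and $v_0=\xi$. For $s\ge e^{-\Lambda}$ consider
the system
\begin{equation}\label{eq:fixed}
v_{j+1}=\epsilon X_j(\xi,v',s),\qquad 0\le j<k .
\end{equation}
By \eqref{eq:X2}, its right-hand side maps the product of unit balls into
itself with Lipschitz constant $O(1/\Lambda)$. So it has a unique solution
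$v'(\xi,s)$ there, which is smooth. Differentiating \eqref{eq:fixed} and
using induction on $|\kappa|$, we find
\[
\|D_\xi v'\|\le C/\Lambda,\qquad|\partial_sv'|\le C\epsilon,\qquad
|\partial^\kappa v'|\le C_\kappa\epsilon s^{1-|\kappa|}\quad(|\kappa|\ge2).
\]
Define $F_j=v_j/(j!\,\epsilon^j)$, so that $\Phi=\gamma_v(\tau/\epsilon)$
and $\rho_j=\phi_j/(j!\,\epsilon^j)$. The bounds on $F_j$ in
\eqref{eq:higher} follow. The map $F_1=X_0(\xi,v',s)$ inherits
\eqref{eq:X2}, because $(L+C)(1+C/\Lambda)\le L+C'$ for $L\le\Lambda$.
Since $\rho_1=X\cdot\nabla_v\phi_0$, estimate \eqref{eq:first} is
\eqref{eq:X1} on $Z_0$.

Finally, suppose that $(v,s)\in Z_j$ with $j<k$. By \eqref{eq:chain},
\eqref{eq:fixed} and \eqref{eq:X1},
\[
\|\phi_{j+1}\|=\epsilon\|X\cdot\nabla_v\phi_j\|\le C\epsilon\Lambda\le1 .
\]
By induction $(v,s)\in Z_k$, which is the bound on $\rho_j$.
\end{proof}

\section{Uniform estimates of the resolvent}\label{sec:resolvent}

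For $\im z>0$ put
\[
G_E(z)=(J_E-i\Pi-z)^{-1},\qquad R=G_E(i).
\]
Then $\|G_E(z)\|\le1/\im z$. Fix $k\ge1$; the constants below may depend on
it. Until further notice we suppose that $E\ge e^{-\Lambda}$, so that
$s=s(x)$ may be substituted in the functions of
Proposition~\ref{prop:curves}.

We first treat $\tau$ as a formal variable and compute modulo $\tau^{k+1}$.
A subscript $j$ denotes the coefficient of $\tau^j$, and a series is called
tame if its coefficients are. Put
\[
\varphi=x\cdot(\Phi-\xi),\qquad g=\varphi_1=x\cdot F_1,\qquad
\hat\rho=\rho(\Phi,s),\qquad U[a]=\Op(e^{i\varphi}a),\qquad U=U[1].
\]
Since $U_0=1$, the series $U$ is invertible. The following facts are
verified in the Appendix.

\begin{lemma}\label{lem:symbols}
\textup{(a)} The series $\varphi$ and $\nabla_\xi\varphi$ are tame in
$S^1$, and $\hat\rho$ is tame in $S^0$. The symbols $F_1$ and $\rho_0$ are
bounded in $S^0$, while $L$, $D_\xi F_1$ and $\rho_1$ are bounded in
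$S^{0+}$.

\textup{(b)} If $a$ is tame in $S^\mu$, then $U^{-1}U[a]=\Op(\tilde a)$
with $\tilde a$ tame in $S^\mu$ and $\tilde a_0=a_0$. If $a_0$ is bounded
in $S^\mu$, then $\tilde a_1-a_1+\nabla_\xi g\cdot\nabla_xa_0$ is bounded
in $S^{\mu-\delta}$.

\textup{(c)} $(J_E-i\Pi-i)U[\hat\rho]=U[1+y]$, where $y$ is tame in $S^0$,
$y_0$ is bounded in $S^{-\delta}$, and $y_1$ is bounded in $S^0$.
\end{lemma}

The coefficients $U_j$ have order $j$. The point of the construction is
that conjugation by $U$ nevertheless does not raise the order of $R$.

\begin{lemma}\label{lem:conj}
The coefficients $R_j$ of $U^{-1}RU$ are tame in $\mathfrak A$. Moreover,
\begin{equation}\label{eq:R1}
\|R_1+\Op(q)(R+iR^2)\|\le C,\qquad\re\Op(q)\ge(1-\theta)L-C,
\end{equation}
where $q=L+\nabla_\xi g\cdot\nabla s/s$ is tame in $S^0$.
\end{lemma}
\begin{proof}
Write $U^{-1}U[\hat\rho]=\Op(\tilde\rho)$. By Lemma~\ref{lem:symbols} we
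have $U^{-1}RU(1+\Op(\tilde y))=\Op(\tilde\rho)$, that is,
\begin{equation}\label{eq:rec}
R_j=\Op(\tilde\rho_j)-\sum_{l<j}R_l\Op(\tilde y_{j-l})-R_j\Op(y_0).
\end{equation}
By Lemma~\ref{lem:weights}, $R_0=R$ is bounded of order $0$, so $R_j$ is
tame of order $j$. Suppose that the $R_l$ with $l<j$ are tame in
$\mathfrak A$. Each use of \eqref{eq:rec} then lowers the known order of
$R_j$ by $\delta$, until it reaches $0$. At that point the last term has
order $-\delta$, so $R_j$ is tame in $\mathfrak A$.

For $j=0$ we see that $R-\Op(\rho_0)$ is bounded of order $-\delta$. For
$j=1$, the family $R_1=i[R,\Op(g)]$ is bounded of order $1$, $\tilde\rho_1$
is bounded in $S^{0+}$, and $\tilde y_1$ is bounded in $S^0$. The same
argument shows that $R_1$ is bounded of order $\delta$. Hence
$\|R_1-\Op(\tilde\rho_1)\|\le C$.

By \eqref{eq:rho}, $\nabla_x\rho_0=(\rho_0+i\rho_0^2)\nabla s/s$. So
\eqref{eq:first} and Lemma~\ref{lem:symbols}(b) show that
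$\tilde\rho_1+q(\rho_0+i\rho_0^2)$ is a uniformly bounded function. Both it
and $q$ are bounded in $S^{0+}$. Now \eqref{eq:garding} and \eqref{eq:comp}
give the first estimate in \eqref{eq:R1}.

Finally, $|\nabla_\xi g|\le|x|(L+C)$. By \eqref{eq:s} we get
$q\ge(1-\theta)L-C$ for large $|x|$. The same holds for bounded $x$, where
$L$ is bounded. The second estimate follows from \eqref{eq:garding}.
\end{proof}

Next we give $\tau$ a numerical value. Let $I\subset\R\setminus\{0\}$ be a
compact interval, and put
\begin{equation}\label{eq:param}
z=\lambda+i/T,\quad\lambda\in I,\qquad\Lambda=\log^2T,\qquad
\zeta=\frac{z+i}{z-i}.
\end{equation}
Thus every power of $\Lambda$ is negligible against every power of $T$.
Define
\[
R(\tau)=\sum_{j=0}^k\tau^jR_j,\qquad\cC(\tau)=1+2iR(\tau),\qquad\cC=\cC(0).
\]
The Cayley transform $\cC$ satisfies
\begin{equation}\label{eq:cayley}
\|\cC u\|^2=\|u\|^2-4\|\Pi^{1/2}Ru\|^2,\qquad
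G_E(z)=\frac{2i}{z-i}R(\zeta-\cC)^{-1}.
\end{equation}

\begin{lemma}\label{lem:coercive}
Fix $\beta>0$. There are $E_1>0$ and $T_1$ such that, for $T\ge T_1$,
$e^{-\Lambda}\le E\le E_1$ and $\tau=-it\sgn\lambda$ with
$0\le t\le T^{-\beta}$, the operator $\zeta-\cC(\tau)$ is invertible and
\[
\|(\zeta-\cC(\tau))^{-1}\|\le C(t+1/T)^{-1}.
\]
\end{lemma}
\begin{proof}
It suffices to show that $\|(\zeta-\cC(\tau))u\|\ge c(t+1/T)$ for unit
vectors $u$. Invertibility then follows by continuity in $t$ from the case
$t=0$. We may suppose that $\|(\zeta-\cC(\tau))u\|\le t+1/T$. Then
\[
\cC u=\frac{\lambda+i}{\lambda-i}\,u+O(\Lambda^CT^{-\beta}+T^{-1}),\qquad
Ru=\frac{u}{\lambda-i}+O(\Lambda^CT^{-\beta}+T^{-1}).
\]
By \eqref{eq:cayley}, $\|\Pi^{1/2}u\|\to0$ uniformly as $T\to\infty$. By
\eqref{eq:R1} and the bound $\|\Op(q)\|=O(\Lambda^C)$,
\[
(R_1u,\cC u)=-\frac{\lambda}{\lambda^2+1}(\Op(q)u,u)+O(1).
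\]
Since $2i\tau=2t\sgn\lambda$ and the terms of higher order are
$O(t^2\Lambda^C)=o(t)$, we obtain
\[
\|\cC(\tau)u\|^2\le1-\frac{4(1-\theta)|\lambda|}{\lambda^2+1}\,t\,(Lu,u)+Ct .
\]
The function $L=-\log(V+E)$ is nonnegative, and it is as large as we please
outside a fixed ball when $E_1$ is small. The part of $u$ inside that ball
tends to zero as $T\to\infty$. Hence we can arrange that
$\|\cC(\tau)u\|^2\le1-2t$. Then
\[
\|(\zeta-\cC(\tau))u\|\ge|\zeta|-1+t\ge c/T+t .\qedhere
\]
\end{proof}

We now drop the restriction $E\ge e^{-\Lambda}$.

\begin{theorem}\label{thm:uniform}
Let $I\subset\R\setminus\{0\}$ be a compact interval, $m\ge1$ and
$\mu\ge0$. There are $a\ge0$ and $\varepsilon>0$ such that, with $G=G_E(z)$,
\begin{equation}\label{eq:uniform}
\|\jx^{-a}Gb_1Gb_2\cdots b_{m-1}G\jx^{-a}\|\le C
\end{equation}
for $0\le E\le\varepsilon$, $\re z\in I$ and $0<\im z\le1$. The estimate is
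uniform for scalar functions $b_j(x)$ in a bounded subset of $S^\mu$.
\end{theorem}
\begin{proof}
It is enough to prove, for every $m$, the weaker bound $C(\im z)^{-1/2}$.
Indeed, the $z$-derivative of the product is a sum of products of the same
kind with $m+1$ resolvents, and we may integrate it from $\im z=1$.

Use the notation \eqref{eq:param}. By Lemma~\ref{lem:weights} we may take
$T$ large. By the same lemma and the resolvent identity, replacing $E$ by
$E+e^{-\Lambda}$ changes the operator in \eqref{eq:uniform} by
$O(T^Ce^{-\Lambda})=o(1)$, provided that $a\ge m\mu+2$. So we may assume
that Lemma~\ref{lem:coercive} applies. Choose
\[
n_0=(m+1)\bigl(1+\lceil(m\mu+1)/\delta\rceil\bigr),\qquad
\beta=\frac1{2n_0},\qquad k=2n_0^2,\qquad a=k+m\mu+2 .
\]

Let $U(\tau)$, $\widetilde U(\tau)$ and $b_j(\tau)$ be the polynomials of
degree $k$ representing $U$, $U^{-1}$ and $U^{-1}b_jU=U^{-1}U[b_j]$. Let
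$\cZ(\tau)$ be the polynomial of degree $k-1$ representing
$U^{-1}\partial_\tau U=U^{-1}U[i\partial_\tau\varphi]$ modulo $\tau^k$. By
Lemma~\ref{lem:symbols}(b), all coefficients of $b_j(\tau)$ are tame of
order $\mu$, and all coefficients of $\cZ$ are tame of order $1$. These
orders do not depend on $k$. The formal identities give
\begin{equation}\label{eq:ode}
\partial_\tau D=[D,\cZ]+\tau^kD^\sharp,\qquad
\partial_\tau U=U\cZ+\tau^kU^\sharp,\qquad
\partial_\tau\widetilde U=-\cZ\widetilde U+\tau^k\widetilde U^\sharp .
\end{equation}
Here $D$ is $R(\tau)$ or $b_j(\tau)$, and $D^\sharp$ is tame of order $1$
or $\mu+1$, respectively. The operators $U^\sharp$ and
$\widetilde U^\sharp$ are tame of order $k+1$.

On the segment $\tau=-it\sgn\lambda$, $0\le t\le T^{-\beta}$, define
\begin{gather*}
G(\tau)=\frac{2i}{z-i}R(\tau)(\zeta-\cC(\tau))^{-1},\\
\mathcal F(\tau)=\jx^{-a}U(\tau)\,G(\tau)b_1(\tau)\cdots
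b_{m-1}(\tau)G(\tau)\,\widetilde U(\tau)\jx^{-a}.
\end{gather*}
By \eqref{eq:cayley}, $\mathcal F(0)$ is the operator in
\eqref{eq:uniform}. Since $t\Lambda^C\to0$, the family $\cC(\tau)$ is
bounded in $\mathfrak A$. For the same reason $b_j(\tau)$ is bounded of
order $\mu$, and $U(\tau)$, $\widetilde U(\tau)$ are bounded of order $k$.

When $\mathcal F$ is differentiated by means of \eqref{eq:ode}, the terms
with $\cZ$ cancel, and each remaining term has a factor $\tau^k$. Each of
these terms, and $\mathcal F$ itself, contains at most $m+1$ inverses
$(\zeta-\cC(\tau))^{-1}$. They need to be estimated only in spaces
$\cH_{a'}$ with $0\le a'\le m\mu+1$. Lemmas~\ref{lem:weights} and
\ref{lem:coercive} therefore give
\[
\|\mathcal F(\tau)\|\le C(t+1/T)^{-n_0},\qquad
\|\partial_\tau\mathcal F(\tau)\|\le C\Lambda^Ct^kT^{n_0}.
\]
Use the first bound at $t=T^{-\beta}$ and integrate the second. The result
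is
\[
\|\mathcal F(0)\|\le CT^{\beta n_0}+C\Lambda^CT^{n_0-\beta(k+1)}
\le CT^{1/2}.\qedhere
\]
\end{proof}

\section{Discrete and absolutely continuous spectrum}\label{sec:spectrum}

It remains to remove the absorbing potential. We do this first for
eigenvectors and then for the resolvent.

\begin{lemma}\label{lem:decay}
For every compact interval $I\subset\R\setminus\{0\}$ and every $\mu\ge0$
there are $\varepsilon>0$ and $C$ such that $\|\jx^\mu u\|\le C\|u\|$
whenever $u\in\cH_0$, $J_Eu=\lambda u$, $\lambda\in I$ and
$0\le E\le\varepsilon$.
\end{lemma}
\begin{proof}
Let $G=G_E(\lambda+i\eta)$. Both $\eta\|Gf\|^2$ and $\eta\|G^*f\|^2$ are at
most $|(Gf,f)|$, which stays bounded as $\eta\downarrow0$ when $f$ has
finite support. Since $\|\eta G\|\le1$, the operators $\eta G$ and
$\eta G^*$ tend to zero strongly. Hence
\[
G\Pi u=iu-\eta Gu\to iu,\qquad G^*\Pi u=-iu-\eta G^*u\to-iu .
\]
The bounded functions $b=\jx^{2\mu}\langle tx\rangle^{-2\mu}$, $0<t\le1$,
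form a bounded subset of $S^{2\mu}$. By Theorem~\ref{thm:uniform},
\[
(bu,u)=\lim_{\eta\downarrow0}|(GbG\Pi u,\Pi u)|
\le C\|\jx^a\Pi u\|^2\le C'\|u\|^2 .
\]
Now let $t\to0$.
\end{proof}

\begin{lemma}\label{lem:true}
Suppose that $\lambda\ne0$ is not an eigenvalue of $J$. Then
\eqref{eq:uniform} holds with $(J_E-z)^{-1}$ in place of $G$, for $z$ in
the upper half of a disc centred at $\lambda$ and for sufficiently small
$E\ge0$. The disc does not depend on $m$ and $\mu$.
\end{lemma}
\begin{proof}
Put $\Theta_E(z)=1+i\Pi^{1/2}G_E(z)\Pi^{1/2}$. By
Theorem~\ref{thm:uniform} it is Lipschitz in $z$ near $\lambda$, uniformly
for small $E$. For fixed nonreal $z$ it is norm continuous in $E$, by
Lemma~\ref{lem:weights}. So it extends to a jointly continuous function up
to the real axis, and $\Theta_0(\lambda)-1$ is compact.

Suppose that $\Theta_0(\lambda)f=0$. For $z=\lambda+i\eta$ put
$u_\eta=G_0(z)\Pi^{1/2}f$. Then
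\[
(J-z)u_\eta=\Pi^{1/2}\Theta_0(z)f=O(\eta),\qquad
\Pi^{1/2}u_\eta=if-i\Theta_0(z)f\to if .
\]
The first relation shows that $u_\eta$ is bounded. A weak limit point $u$
satisfies $Ju=\lambda u$ and $\Pi^{1/2}u=if$. Hence $u=0$ and $f=0$. Thus
$\Theta_E(z)^{-1}$ exists and is bounded for $(E,z)$ near $(0,\lambda)$.
Substitute
\[
(J_E-z)^{-1}=G-iG\Pi^{1/2}\Theta_E(z)^{-1}\Pi^{1/2}G
\]
into the product, and apply Theorem~\ref{thm:uniform} to each string of
factors between the occurrences of $\Theta_E(z)^{-1}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be any operator \eqref{eq:A}, and let $J$ be given by \eqref{eq:J}
with \eqref{eq:w} and \eqref{eq:B}. Then the following assertions hold.
\begin{enumerate}
\item[\textup{(i)}] $\sigma_{ess}(J)=\{\lambda\in\R:\ t\lambda\in\sigma(A)
\text{ for all small }t>0\}$.
\item[\textup{(ii)}] Every compact subset of $\R\setminus\{0\}$ contains
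finitely many eigenvalues of $J$, counted with multiplicity. The
corresponding eigenvectors decay faster than any power of $|x|$.
\item[\textup{(iii)}] For finitely supported $f,f'$, the function
$((J-z)^{-1}f,f')$ and all its derivatives extend continuously from the
upper half-plane to $\R\setminus(\{0\}\cup\sigma_p(J))$.
\item[\textup{(iv)}] $J$ has no singular continuous spectrum, and
$\sigma_{ac}(J)$ is the closure of $\sigma_{ess}(J)\setminus\{0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The embedding $\cH_1\subset\cH_0$ is compact, so a bounded subset of
$\cH_1$ contains no infinite sequence that is orthonormal in $\cH_0$. Thus
(ii) follows from Lemma~\ref{lem:decay}. Assertion (iii) is
Lemma~\ref{lem:true} with $E=0$ and $b_j=1$. By Stone's formula, the
spectral measure is then absolutely continuous outside the countable closed
set $\{0\}\cup\sigma_p(J)$. So (iv) follows from (i)--(iii).

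Let $\lambda$ belong to the set on the right of (i). For large $y\in\Z^d$
there are $\xi$ and a unit vector $e$ with $w(y)A(\xi)e=\lambda e$. Take a
nonzero $\chi\in C_0^\infty(\R^d)$ and put
\[
u_y(x)=\chi\bigl(|y|^{\delta-1}(x-y)\bigr)e^{ix\cdot\xi}e .
\]
Near the support of $u_y$ we have $w(x)/w(y)=1+O(|y|^{-\delta})$ and
$w(x)|y|^{\delta-1}=O(|y|^{-\delta})$. By \eqref{eq:JE},
$\|(J-\lambda)u_y\|\le C|y|^{-\delta}\|u_y\|$. The supports go to infinity,
so $\lambda\in\sigma_{ess}(J)$.

Let $\lambda$ lie outside that set. Since $\sigma(A)$ is a finite union of
closed intervals, $\dist(\lambda,w(x)\sigma(A))\ge c>0$ for large $|x|$.
Hence there is $a\in S^0$ equal to $(w(x)A(\xi)-\lambda)^{-1}$ for large
$|x|$. By \eqref{eq:JE} and the exact formula in \eqref{eq:comp},
$(J-\lambda)\Op(a)-1\in\Op S^{-\delta}$. This operator is compact, so the
range of $J-\lambda$ is closed and has finite codimension. Thus
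$\lambda\notin\sigma_{ess}(J)$.
\end{proof}

\begin{corollary}
Let $0<\alpha<1$, and let $c_n>0$ and $d_n\in\R$ be $N$-periodic. Then
Theorem~\ref{thm:main} holds for the Jacobi matrix in $l_2(\mathbb N)$ with
weights $n^\alpha c_n$ and diagonal $n^\alpha d_n$. Here $A$ is the
periodic Jacobi matrix on $\Z$ with entries $c_n$, $d_n$.
\end{corollary}
\begin{proof}
Group the sites into cells of length $N$ and take $w=N^\alpha\jx^\alpha$.
The orthogonal sum of our matrix and the compression of $w^{1/2}Aw^{1/2}$
to the remaining half-line has the form \eqref{eq:J}, with
$\delta=1-\alpha$. The vectors $u_y$ above may be taken with $y\to+\infty$.
\end{proof}

\begin{remark}
For the family of \cite{NPS} the eigenvalues of $A(\xi)$ are
$1\pm|c_1+c_2e^{i\xi}|$. So the essential spectrum is $\R$ if
$|c_1-c_2|<1<c_1+c_2$, it is $[0,\infty)$ if $c_1+c_2=1$, it is
$(-\infty,0]$ if $|c_1-c_2|=1$, and otherwise it is empty. This agrees with
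the one-dimensional results cited in the Introduction.
\end{remark}

\begin{remark}
The point $0$ must be excepted in (ii), as the case $A=0$ shows. A bound on
the growth is also needed: the Jacobi matrix with weights $n^\alpha$,
$\alpha>1$, and zero diagonal is not essentially self-adjoint. Linear
growth is not covered by our argument.
\end{remark}

\section{Thresholds of periodic operators}\label{sec:thresholds}

We finally make use of the uniformity in $E$. The model case in the next
theorem is $V=c\jx^{-\alpha}$ with $c>0$ and $0<\alpha<1$. For the
Laplacian, \cite{FoS} allows the larger range $0<\alpha<2$. Here the
periodic operator and the threshold are arbitrary.

\begin{theorem}\label{thm:thresholds}
Let $H=A-V$, where $A$ is any operator \eqref{eq:A} and $w=1/V$ satisfies
\eqref{eq:w}. Let $E_0$ be any real number.
\begin{enumerate}
\item[\textup{(i)}] For some $\varepsilon>0$, the operator $H$ has finitely
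many eigenvalues in $[E_0,E_0+\varepsilon]$, counted with multiplicity.
\item[\textup{(ii)}] Suppose that $E_0$ is not an eigenvalue of $H$. For
every $m$ there is $\varepsilon>0$ such that, for finitely supported
$f,f'$, the limit $((H-E-i0)^{-1}f,f')$ exists for $E_0<E<E_0+\varepsilon$
and extends to a function of class $C^m$ on $[E_0,E_0+\varepsilon]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Replacing $A$ by $A-E_0$ and rescaling, we may suppose that $E_0=0$ and
$w\ge2$. Take $B=0$. If $H\psi=E\psi$ with small $E\ge0$, then
$u=s^{1/2}\psi$ satisfies $J_Eu=u$. By Lemma~\ref{lem:decay},
\[
\|\jx\psi\|\le C\|\jx^2u\|\le C'\|\psi\|,
\]
and (i) follows by compactness. Conversely, a solution $u\in\cH_0$ of
$Ju=u$ decays rapidly, so $w^{1/2}u$ lies in the kernel of $H$. Under the
hypothesis of (ii), therefore, Lemma~\ref{lem:true} applies with
$\lambda=1$.

By polarization we may take $f'=f$. The function
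\[
\mathcal M(z_1,z_2)=((A-z_1-z_2V)^{-1}f,f)
\]
is holomorphic and has nonnegative imaginary part in the convex tube
\[
\mathcal T=\{(z_1,z_2):\ \inf_x\im(z_1+z_2V(x))>0\}.
\]
For $E>0$ and $\im z>0$ put
\[
\mathcal N(E,z)=\mathcal M(zE,z)=((J_E-z)^{-1}s^{-1/2}f,s^{-1/2}f).
\]
Differentiating $(A-zE-zV)^{-1}$, we see that each derivative of
$\mathcal N$ in $E$ and $z$ is a finite combination of matrix elements of
products as in Lemma~\ref{lem:true}, with $b_j\in\{1,s^{-1}\}$. Hence the
derivatives up to order $m+1$ are bounded for $0<E<\varepsilon$ and $z$
near $1$. So $\mathcal N$ is continuous up to real $z$, and
$\mathcal N(E,1)$ is of class $C^m$ on $[0,\varepsilon]$.

It remains to show that $\mathcal M(E+i\eta,1)\to\mathcal N(E,1)$ as
$\eta\downarrow0$, for fixed $E\in(0,\varepsilon)$. The functions
\[
(z_1,z_2)\mapsto\bigl(i+\mathcal M(E+\eta z_1,1+\eta z_2)\bigr)^{-1}
\]
are holomorphic and bounded by $1$ in $\mathcal T$. For real $a_1,a_2$, the
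continuity of $\mathcal N$ gives
\[
\mathcal M\bigl((E+\eta a_1)(1+i\eta),(1+\eta a_2)(1+i\eta)\bigr)
\to\mathcal N(E,1).
\]
Thus every locally uniform limit of these functions equals
$(i+\mathcal N(E,1))^{-1}$ on $\R^2+i(E,1)$, and hence on all of
$\mathcal T$. By Montel's theorem the family converges to this constant.
Evaluation at $(z_1,z_2)=(i,0)$ completes the proof.
\end{proof}

Changing the sign of $A$, one obtains the same statement for $A+V$ to the
left of $E_0$.

\appendix
\begin{center}\textbf{\Large Appendix}\end{center}

\section{Estimates of the symbols}

We prove Lemma~\ref{lem:symbols}(a). By \eqref{eq:s}, a function $a(\xi,s)$
with $\|\partial^\kappa_{\xi,s}a\|\le C_\kappa s^{-|\kappa|}$ for all
$\kappa$ becomes a bounded element of $S^0$ on substituting $s=s(x)$. An
extra factor $\Lambda^{C_\kappa}$ in these bounds gives a tame element of
$S^0$. An extra factor $1+L$ gives a bounded element of $S^{0+}$.

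By Proposition~\ref{prop:curves}, it follows that $F_j$, $D_\xi F_j$ and
$\partial_sF_j$ are tame in $S^0$. Likewise $F_1$ and $\partial_sF_1$ are
bounded in $S^0$, and $L$ and $D_\xi F_1$ are bounded in $S^{0+}$. This
gives the assertions about $\varphi$.

For $\hat\rho$, regarded as a function of $(\xi,s)$, we have
\[
s\,\partial_\xi\hat\rho=-\hat\rho\,\partial_\xi[A(\Phi)]\,\hat\rho,\qquad
s\,\partial_s\hat\rho=\hat\rho+i\hat\rho^2
-\hat\rho\,\partial_s[A(\Phi)]\,\hat\rho .
\]
For $|\kappa|\ge1$, the coefficients of $\partial^\kappa[A(\Phi)]$ are
$O(\Lambda^Cs^{1-|\kappa|})$. Here $\Lambda^C$ may be replaced by $1$ for
the coefficient of $\tau^0$, and by $1+L$ for that of $\tau^1$. We start
from $\|\rho_0\|\le1$, \eqref{eq:first} and \eqref{eq:higher}. Induction on
$|\kappa|$ then gives $\partial^\kappa\rho_j=O(\Lambda^Cs^{-|\kappa|})$,
with the same replacements for $j=0,1$.

\section{Composition with the deformation}

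We prove Lemma~\ref{lem:symbols}(b). We have $U\Op(a)=U[a+\mathcal Ka]$,
where
\[
\mathcal Ka=e^{-i\varphi}(e^{i\varphi}\#a)-a .
\]
Since $\nabla_\xi\varphi$ is tame in $S^1$, the series
$\partial_\xi^\kappa\varphi$ is tame in
$S^{1+\theta(|\kappa|-1)}\subset S^{|\kappa|}$ for $\kappa\ne0$. Hence
$e^{-i\varphi}\partial_\xi^\kappa e^{i\varphi}$ is tame in $S^{|\kappa|}$.
Each term of the expansion \eqref{eq:comp} thus contributes to
$\mathcal Ka$ a tame element of $S^\mu$. So does the remainder once
$l(1-\theta)\ge2k$, because $e^{\pm i\varphi}$ is tame in $S^k$.

The map $\mathcal K$ raises the power of $\tau$. Therefore
$\tilde a=\sum_{j\le k}(-\mathcal K)^ja$ is tame in $S^\mu$ and satisfies
$U\Op(\tilde a)=U[a]$. In particular, $\tilde a_0=a_0$ and
$\tilde a_1=a_1-i(g\#a_0-ga_0)$. In the expansion of $i(g\#a_0-ga_0)$, the
terms with $|\kappa|=1$ add up to $\nabla_\xi g\cdot\nabla_xa_0$. For
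$|\kappa|\ge2$, estimate \eqref{eq:X2} for $F_1$ shows that
$\partial_\xi^\kappa g$ is bounded in $S^{1+\theta(|\kappa|-1)}$. So these
terms, and the remainder for large $l$, are bounded in
$S^{\mu-1+\theta}\subset S^{\mu-\delta}$.

We turn to (c). Include $-i\Pi$ in the coefficient $B_0'$ of \eqref{eq:JE},
and suppress the variable $\xi$. Then
\[
h\cdot\xi+\varphi(x+h)-\varphi(x)=h\cdot\Phi(x)+\omega_h,\qquad
\omega_h=(x+h)\cdot\bigl(\Phi(x+h)-\Phi(x)\bigr).
\]
Since $(s^{-1}A(\Phi)-i)\hat\rho=1$, the exact formula in \eqref{eq:comp}
gives the identity in (c) with
\begin{multline*}
y=\sum_he^{ih\cdot\Phi}\Bigl[A_h\frac{e^{i\omega_h}-1}{s}\,\hat\rho(x+h)
+A_h\frac{\hat\rho(x+h)-\hat\rho(x)}{s}\\
+B_h'\,e^{i\omega_h}\hat\rho(x+h)\Bigr].
\end{multline*}
We have
\[
\frac{\omega_h}{s(x)}=\int_0^1\frac{h\cdot\nabla s(x+th)}{s(x)}\,
(x+h)\cdot(\partial_s\Phi)\bigl(\xi,s(x+th)\bigr)\,dt .
\]
By \eqref{eq:s} and the bounds on $\partial_sF_j$, this series is tame in
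$S^0$, it has no constant term, and its coefficient of $\tau$ is bounded in
$S^0$. The first term in the bracket therefore has the same three
properties. In the second term the difference lowers the order by $1$, and
the factor $s^{-1}$ raises it by $\theta$. In the third, $B'_h$ lowers the
order by $\delta$. By part (a), both terms are tame in $S^0$, their
constant terms are bounded in $S^{-\delta}$, and their coefficients of
$\tau$ are bounded in $S^0$. Multiplication by $e^{ih\cdot\Phi}$ preserves
these properties, and (c) is proved.

\end{document}
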